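\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheoremstyle{plainpar}{\baselineskip}{\topsep}{}{0pt}{}{.}{5pt plus 1pt minus 1pt}{}
\theoremstyle{plainpar}
\newtheorem{say}[equation]{}
\numberwithin{equation}{section}

\newcommand{\liek}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\om}{\omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Energy and measures on K\"ahler manifolds]{Dirichlet energy and the balancing of measures on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

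\begin{abstract}
Consider a Hamiltonian action of a compact connected group $K$ on a
compact K\"ahler manifold. Biliotti and Ghigi proved that, by
integrating the momentum mapping against the translates of an
absolutely continuous probability measure, one obtains a fibration of
$K^\C$ over the interior of the convex hull of the momentum image. We
give a short self-contained proof, based on the fact that the Dirichlet
energy is constant along a holomorphic flow. The argument also covers
a larger class of measures.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this note $(M,\om)$ is a compact connected K\"ahler
manifold, on which a compact connected Lie group $K$ acts by
holomorphic isometries with momentum mapping $\mu:M\to\liek^*$. The
action extends holomorphically to $G:=K^\C$. We write $E$ for the
convex hull of $\mu(M)$ and $\Omega$ for the interior of $E$ in
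$\liek^*$. Every Borel probability measure $\nu$ on $M$ determines a
smooth map
\begin{equation}\label{def-F}
  F_\nu:G\longrightarrow\liek^*,\qquad
  F_\nu(g):=\int_M\mu(g\cdot x)\,d\nu(x).
\end{equation}
A zero of $F_\nu$ provides test functions for the first eigenvalue of
the Laplacian. For this reason zeros were sought, and found, by Hersch
\cite{hersch} on $\PP^1$, by Bourguignon, Li and Yau \cite{bly} on
$\PP^n$, and by Biliotti and Ghigi \cite{bg-flag} on flag manifolds.
The general result is the following.

\begin{teo}[Biliotti and Ghigi \cite{bg}]\label{main}
  Let $\nu$ be a probability measure on $M$ that is absolutely
  continuous with respect to the Riemannian measure.
  \begin{enumerate}
  \item If $0\in\Omega$, then $F_\nu(g)=0$ for some $g\in G$.
  \item If the action of $K$ is almost effective, then
    $F_\nu(G)=\Omega$, and $F_\nu:G\to\Omega$ is a smooth fibre bundle
    with compact connected fibres.
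  \end{enumerate}
\end{teo}

Part (1) is the main theorem of \cite{bg}, Theorem 1.3 there, and part
(2) is its strong form, Theorem 6.14. Our purpose is to give an
elementary proof of both.

In \cite{bg} part (1) comes from a numerical criterion for stability,
formulated with Kempf-Ness functions on the Tits boundary of $G/K$. To
check the criterion one needs the linearization theorem and the
Morse-Bott theory of $\mu$. Part (2) requires in addition a separate
treatment of tori through the momentum polytope, the $KAK$
decomposition, and a continuity property of the $K$-action in total
variation. Biliotti and Raffero \cite{br} carried this scheme over to
real reductive groups. Later Biliotti and Ghigi \cite{bg-mero} found a
much shorter argument, in a slightly less general setting. It is an
application of their theorem on meromorphic limits of automorphisms,
which in turn rests on the compactness of the components of Barlet's
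cycle space.

None of these tools is used here. The proof has two main steps. The
first shows that the gradient flow of a component $\mu^v$ of $\mu$
drives $\mu^v$ to its maximum at almost every point (Proposition
\ref{basin}). This fact is a known consequence of the Morse-Bott theory
of Frankel \cite{frankel} and Atiyah \cite{atiyah}, see
\cite[5.20]{bg}. We obtain it from Stokes' theorem and the
Cauchy-Schwarz inequality: the maps of the flow all have the same
energy, and this forces the limit of $\mu^v$ along the flow to be
constant almost everywhere. The second step deduces that $F_\nu$ is
proper, directly on $G$, from the monotonicity of $\mu^v$ along the
flow (Lemma \ref{proper}).

Several ingredients are borrowed. The energy identity of Lemma
\ref{energy} is classical and goes back to Lichnerowicz \cite{lich}. A
cohomological computation of the same kind gives the eigenvalue bound
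in \cite{bly}, and the constancy of the volume of graphs lies behind
the compactness used in \cite{bg-mero}. The passage to the limit in
Lemma \ref{proper} is the argument of Dini's theorem, which also proves
the semicontinuity of maximal weights \cite[Prop.~3.11]{teleman},
\cite[Lemma 3.9]{bg}. The computation of $dF_\nu$ and the final appeal
to Ehresmann's theorem follow \cite[\S 6]{bg}. Our contribution is the
use of the energy in the first step, and the observation that the
second step needs no reduction to a torus.

Section \ref{sec-flow} deals with the gradient flow, and Section
\ref{sec-map} contains the proof of Theorem \ref{main}. In Section
\ref{sec-singular} we show that part (2) holds for every measure that
is carried, for each $v$, by the basin of the maximum of $\mu^v$
(Theorem \ref{general}). In \cite{bg} this is proved when $K$ is a
torus, and for general $K$ under an extra hypothesis on the measure.

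\section{Gradient flows}\label{sec-flow}

\begin{say}
  Let $n\geq1$ be the complex dimension of $M$ and $J$ its complex
  structure. Norms of tensors refer to the metric $\om(\cdot,J\cdot)$,
  and $dV:=\om^n/\int_M\om^n$ is the normalized Riemannian measure.
  For $v\in\liek$ let $v_M$ be the induced vector field, and put
  \begin{equation*}
    \mu^v:=\sx\mu,v\xs,\qquad
    h(v):=\max_M\mu^v=\max_{\xi\in E}\,\sx\xi,v\xs.
  \end{equation*}
  By definition $\mu$ is $K$-equivariant and $d\mu^v=i_{v_M}\om$. The
  action is \emph{almost effective} if $v_M\equiv0$ only for $v=0$.

  The maps $x\mapsto\exp(itv)\cdot x$ form the flow of $Jv_M$, which
  is the gradient of $\mu^v$. Hence
  \begin{equation}\label{monotone}
    \frac{d}{dt}\,\mu^v(\exp(itv)\cdot x)
    =|d\mu^v|^2(\exp(itv)\cdot x)
    =|v_M|^2(\exp(itv)\cdot x)\geq0.
  \end{equation}
  In particular $\mu^v(\exp(itv)\cdot x)$ has a limit as
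  $t\to+\infty$. The \emph{basin of the maximum} is the Borel set
  \begin{equation*}
    B(v):=\Big\{x\in M:\lim_{t\to+\infty}\mu^v(\exp(itv)\cdot x)=h(v)\Big\}.
  \end{equation*}
\end{say}

\begin{lemma}\label{energy}
  If $\phi:M\to M$ is holomorphic and homotopic to the identity, then
  $\int_M|d\phi|^2\,dV=2n$, where $|d\phi|$ is the Hilbert-Schmidt
  norm.
\end{lemma}

\begin{proof}
  Take an orthonormal basis $e_1,Je_1,\ldots,e_n,Je_n$ of a tangent
  space. As $d\phi$ commutes with $J$, we have
  $\phi^*\om(e_j,Je_j)=|d\phi(e_j)|^2=|d\phi(Je_j)|^2$. Therefore
  \begin{equation*}
    \phi^*\om\wedge\om^{n-1}
    =\frac1n\sum_{j=1}^n\phi^*\om(e_j,Je_j)\,\om^n
    =\frac1{2n}\,|d\phi|^2\,\om^n.
  \end{equation*}
  The form $\phi^*\om-\om$ is exact, so by Stokes' theorem the left
  hand side has integral $\int_M\om^n$.
\end{proof}

\begin{prop}\label{basin}
  For every $v\in\liek$ we have $V(B(v))=1$.
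\end{prop}

\begin{proof}
  Put $f:=\mu^v$, $\phi_t(x):=\exp(itv)\cdot x$ and
  $f_t:=f\circ\phi_t$. By \eqref{monotone} the functions $f_t$
  increase to a function $f_\infty$ with $f\leq f_\infty\leq h(v)$,
  and $m(t):=\int_Mf_t\,dV$ satisfies
  \begin{equation*}
    m'(t)=\int_M|df|^2\circ\phi_t\,dV\geq0.
  \end{equation*}
  Since $m$ is bounded, $m'(t_j)\to0$ for some sequence
  $t_j\to+\infty$. The chain rule gives
  $|df_t|\leq(|df|\circ\phi_t)\,|d\phi_t|$. So by the Cauchy-Schwarz
  inequality and Lemma \ref{energy}
  \begin{equation*}
    \Big(\int_M|df_{t_j}|\,dV\Big)^2\leq 2n\,m'(t_j)\longrightarrow0.
  \end{equation*}
  For any smooth vector field $Y$, dominated convergence now yields
  \begin{equation*}
    \int_Mf_\infty\dive Y\,dV
    =\lim_{j\to\infty}\int_Mf_{t_j}\dive Y\,dV
    =-\lim_{j\to\infty}\int_Mdf_{t_j}(Y)\,dV=0.
  \end{equation*}
  Thus $df_\infty=0$ in the sense of distributions. As $M$ is
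  connected, $f_\infty$ is equal almost everywhere to a constant
  $c\leq h(v)$. The continuous function $f$ is at most $c$ almost
  everywhere, hence everywhere. So $c=h(v)$.
\end{proof}

\section{The map of Hersch and Bourguignon-Li-Yau}\label{sec-map}

\begin{say}
  Fix a norm on $\liek$. We use two standard theorems. The first is
  the polar decomposition: $(k,v)\mapsto k\exp(iv)$ is a
  diffeomorphism of $K\times\liek$ onto $G$. The second is Ehresmann's
  theorem \cite{ehresmann}: a proper surjective submersion is a
  locally trivial smooth fibre bundle.

  The set $E$ is compact and convex, so it contains the averages
  $F_\nu(g)$. By the supporting hyperplane theorem, a point $\xi\in E$
  satisfies
  \begin{equation}\label{support}
    \xi\in\Omega\quad\Longleftrightarrow\quad
    \sx\xi,v\xs<h(v)\ \text{ for all }v\neq0.
  \end{equation}
  Since $\mu$ is equivariant, $\Omega$ is $K$-invariant and
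  $F_\nu(kg)=\Ad^*(k)F_\nu(g)$ for $k\in K$.
\end{say}

\begin{defin}
  Let $\W$ be the set of probability measures $\nu$ on $M$ such that
  $\nu(B(v))=1$ for every $v\in\liek$.
\end{defin}

This is the class of \cite[Def.~5.28]{bg}, where $B(v)$ appears as the
open unstable manifold. By Proposition \ref{basin} it contains all
absolutely continuous probability measures.

\begin{lemma}\label{proper}
  Let $\nu\in\W$. If the sequence $\{g_j\}$ leaves every compact
  subset of $G$ and $F_\nu(g_j)\to\xi$, then $\xi\notin\Omega$.
\end{lemma}

\begin{proof}
  Write $g_j=k_j\exp(it_jv_j)$ with $k_j\in K$, $|v_j|=1$ and
  $t_j\to+\infty$. Along a subsequence $k_j\to k$ and $v_j\to v$, so
  that
  \begin{equation*}
    F_\nu(\exp(it_jv_j))\longrightarrow\eta:=\Ad^*(k^{-1})\,\xi.
  \end{equation*}
  Fix $t>0$. As soon as $t_j\geq t$, \eqref{monotone} gives
  \begin{equation*}
    \sx F_\nu(\exp(it_jv_j)),v_j\xs\geq\sx F_\nu(\exp(itv_j)),v_j\xs.
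  \end{equation*}
  Letting $j\to\infty$ we obtain
  \begin{equation*}
    \sx\eta,v\xs\geq\sx F_\nu(\exp(itv)),v\xs
    =\int_M\mu^v(\exp(itv)\cdot x)\,d\nu(x).
  \end{equation*}
  Since $\nu(B(v))=1$, the integral tends to $h(v)$ as $t\to+\infty$.
  So $\eta\notin\Omega$ by \eqref{support}, and hence
  $\xi\notin\Omega$.
\end{proof}

\begin{lemma}\label{submersion}
  Let $\nu$ be a probability measure such that
  \begin{equation}\label{positive}
    \int_M|w_M|^2(g\cdot x)\,d\nu(x)>0
    \quad\text{for all }g\in G\text{ and all }w\in\liek,\ w\neq0.
  \end{equation}
  Then $F_\nu$ is a submersion and $F_\nu(G)$ is an open subset of
  $\Omega$.
\end{lemma}

\begin{proof}
  Fix $g\in G$ and consider the linear map
  \begin{equation*}
    L:\liek\longrightarrow\liek^*,\qquad
    L(w):=\frac{d}{dt}\bigg|_{t=0}F_\nu(\exp(itw)\,g).
  \end{equation*}
  By \eqref{monotone}, $\sx L(w),w\xs$ is the integral in
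  \eqref{positive}. Hence $L$ is injective, and therefore surjective.
  Its image lies in that of $(dF_\nu)_g$, so $F_\nu$ is a submersion.
  Consequently $F_\nu(G)$ is open in $\liek^*$. Being contained in
  $E$, it is contained in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  We begin with (2). If $w\neq0$, then $w_M$ is a real holomorphic
  vector field that does not vanish identically on the connected
  manifold $M$. Its zero set $Z$ is therefore $V$-null. So is
  $g^{-1}Z$ for any $g\in G$, whence $\nu(g^{-1}Z)=0$. This proves
  \eqref{positive}. Moreover $\nu\in\W$ by Proposition \ref{basin}.

  By Lemmas \ref{submersion} and \ref{proper}, $F_\nu:G\to\Omega$ is a
  proper submersion. Its image is thus open and closed in the convex
  set $\Omega$, so it equals $\Omega$. By Ehresmann's theorem $F_\nu$
  is a fibre bundle, with compact fibre $N$. The base is contractible,
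  so $G\cong\Omega\times N$. Since $G$ is connected, so is $N$.

  To prove (1), suppose that $0\in\Omega$. If $v_M\equiv0$, then
  $\mu^v$ is constant, so $\sx\cdot,v\xs$ is constant on the nonempty
  open set $\Omega$ and $v=0$. Hence the action is almost effective,
  and (2) gives $0\in F_\nu(G)$.
\end{proof}

\begin{say}
  As noted in \cite{br}, the fibres are diffeomorphic to $K$. Indeed
  $\Omega$ contains a point fixed by $K$, for instance the barycentre
  of any orbit in $\Omega$. The fibre over such a point is a connected
  manifold of dimension $\dim K$ on which $K$ acts freely from the
  left, so it is a single coset $Kg$. In particular the element $g$ in
  Theorem \ref{main}\,(1) is unique up to left multiplication by $K$.
\end{say}

\section{Singular measures}\label{sec-singular}

\begin{say}
  In \cite[Prop.~6.12]{bg} the conclusion of Theorem \ref{main}\,(2)
  is obtained for those $\nu\in\W$ that are absolutely continuous with
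  respect to some $K$-invariant probability measure. For tori the
  second condition is not needed \cite[Thm.~6.9]{bg}, and a more
  general non-abelian statement is anticipated in \cite[\S 7]{bg}. We
  show that the condition can always be dropped.
\end{say}

\begin{teo}\label{general}
  If the action of $K$ is almost effective and $\nu\in\W$, then
  $F_\nu(G)=\Omega$, and $F_\nu:G\to\Omega$ is a smooth fibre bundle
  with compact connected fibres.
\end{teo}

\begin{proof}
  The proof of Theorem \ref{main}\,(2) used only that $\nu$ lies in
  $\W$ and satisfies \eqref{positive}. So it suffices to check
  \eqref{positive}.

  We first show that $F_\nu(e)\in\Omega$. Otherwise, by
  \eqref{support}, there is $v\neq0$ such that $\mu^v=h(v)$
  $\nu$-almost everywhere. As $\nu(B(-v))=1$, some $x\in B(-v)$ is a
  maximum point of $\mu^v$. Being critical, $x$ is fixed by
  $\exp(-itv)$ for all $t$. Since $x\in B(-v)$, it is then also a
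  minimum point of $\mu^v$. Hence $\mu^v$ is constant and
  $v_M\equiv0$, a contradiction.

  Now suppose that \eqref{positive} fails, so that $w_M(g\cdot x)=0$
  for some $g\in G$, some $w\neq0$ and $\nu$-almost every $x$. The
  elements $g_j:=g^{-1}\exp(ijw)\,g$, $j=1,2,\ldots$, fix $\nu$-almost
  every point. Thus $F_\nu(g_j)=F_\nu(e)\in\Omega$ for all $j$. But by
  the polar decomposition $\{g_j\}$ leaves every compact subset of
  $G$. This contradicts Lemma \ref{proper}.
\end{proof}

\end{document}
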